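\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{\sc Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Shrinking targets for reparametrized linear flows]{Sharp conditions for the Shrinking Target Properties of reparametrized linear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the vectors $\alpha\in\RR^d$ for which the linear flow of direction $(\alpha,1)$ has a continuous reparametrization with the {\it shrinking target property}, and those for which it has one with the {\it monotone shrinking target property}.

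The H\"older exponent of a reparametrization with the shrinking target property is at most $d/(d+1)$, and this exponent is attained if and only if $\alpha$ is of constant type. We also find the critical smoothness above which Kurzweil's characterization of the monotone property passes from translations to reparametrized flows.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a transformation of a metric space that preserves a probability measure $\mu$. Fix a point $x_0$ and radii $r_n\geq0$, a ball of radius zero being empty. The orbit of $x$ hits the target at time $n$ when $T^nx\in B(x_0,r_n)$. Infinitely many hits can occur with positive probability only if
\begin{equation}\label{div}
\sum_n\mu(B(x_0,r_n))=\infty .
\end{equation}
The shrinking target properties ask for the converse.

\begin{defi}[STP and MSTP]
The map $T$ has the STP at $x_0$ if (\ref{div}) always implies $\mu(\limsup T^{-n}B(x_0,r_n))=1$. It has the MSTP at $x_0$ if this implication holds for nonincreasing radii. It has the STP, or the MSTP, if it has it at every point.
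\end{defi}

\begin{rema}\label{01}
For nonincreasing radii, $T$ maps the above limsup set into itself. If $T$ is ergodic, this set thus has full measure as soon as it has positive measure.
\end{rema}

By a theorem of Kurzweil \cite{Ku}, the toral translations with the MSTP are exactly those of constant type. Fayad \cite{F2} gave a short proof of this theorem and showed that no translation has the STP. He also proved that the MSTP fails for all $C^1$ reparametrizations of a linear flow whose direction has good enough simultaneous approximations, and applied this to the analytic mixing flows of \cite{F1}.

Later work has mostly concerned translations. Tseng \cite{T1,T2} studied weaker forms of the MSTP and extended the failure of the STP to isometries and circle homeomorphisms. A criterion for an individual monotone target was found by Fuchs and Kim \cite{FK} on the circle, and by Kim and Neckrasov \cite{KN} in all dimensions for regular radii. For reparametrized flows, Galatolo and Peterlongo \cite{GP} obtained mixing examples with very long hitting times.

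We study both properties for all reparametrizations of linear flows. The results are Theorems \ref{stp} and \ref{mstp}. They extend the negative results of \cite{F2} and show where these stop being true. In particular, the STP fails for every reparametrization of H\"older exponent larger than $d/(d+1)$, while at that exponent some flows do have it. Section \ref{sec2} contains the statements and the obstructions, and Section \ref{sec3} the constructions.

\section{Reparametrized linear flows}\label{sec2}

\subsection{Definitions and Notations} $ \ $

\noindent$\bullet$ Throughout, $d\geq1$, $D=d+1$, $\alpha\in\RR^d$ and $\omega=(\alpha,1)\in\RR^D$. We write $|\cdot|$ for the sup norm, $\|\cdot\|$ for the distance to the integer lattice, and $\lambda$ for the Haar measure on $\TT^D$. Balls are closed and taken in the sup norm; the choice of norm does not affect the STP or the MSTP. The letters $c,C$ denote positive constants that may change from line to line.

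\noindent$\bullet$ A vector $v\in\RR^m$ is of {\it constant type} if $\|k\cdot v\|\geq c|k|^{-m}$ for all $k\in\ZZ^m\setminus\{0\}$. By transference \cite[Chapter V]{Ca}, this is equivalent to $\|qv\|\geq cq^{-1/m}$ for all integers $q\geq1$.

\noindent$\bullet$ For $K\geq1$ we put
$$\Psi(K)=\max_{k\in\ZZ^D,\ 0<|k|\leq K}\frac1{|k\cdot\omega|}\in[1,\infty],\qquad
\tau(\alpha)=\limsup_{K\to\infty}\frac{\log\Psi(K)}{\log K}.$$
Dirichlet's theorem gives $\Psi(K)\geq cK^d$, and $\alpha$ is of constant type exactly when $\Psi(K)=O(K^d)$. Almost every $\alpha$ has $\tau(\alpha)=d$, and this equality implies $\|q\alpha\|\geq q^{-1/d-o(1)}$ by transference.

\begin{defi}
Let $\phi>0$ be continuous on $\TT^D$. The {\it reparametrization} by $\phi$ is the flow $T^t$ defined by $\dot x=\phi(x)\omega$. Put $f=1/\phi$ and $\bar f=\int f\,d\lambda$. The flow preserves $\mu=f\lambda/\bar f$, and its {\it rotation vector} is $\omega/\bar f$. We say that it is of class $C^\rho$ if $\phi$ is, and that it has the STP or the MSTP if $(T^1,\mu)$ does.
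\end{defi}

For constant $\phi$, the map $T^1$ is the translation by the rotation vector. In general $T^tx=x+\sigma(t,x)\omega$, where
$$F_{\sigma(t,x)}(x)=t,\qquad F_s(x)=\int_0^sf(x+u\omega)\,du .$$
Set $\Delta(N)=\sup\{|F_s(x)-s\bar f|:x\in\TT^D,\ |s|\leq N\}$. This function is subadditive. If $\Psi$ is finite, the linear flow is uniquely ergodic and $\Delta(N)=o(N)$.

\subsection{STP vs MSTP}
In both theorems the vector $\alpha\in\RR^d$ is fixed.

\begin{theo}\label{stp} $ \ $
\begin{itemize}
\item[(i)] If $\rho>d/(d+1)$, no reparametrization of class $C^\rho$ has the STP.
\item[(ii)] Some reparametrization of class $C^{d/(d+1)}$ has the STP if and only if $\alpha$ is of constant type.
\item[(iii)] If $0<\rho<d/(d+1)$ and $\tau(\alpha)=d$, some reparametrization of class $C^\rho$ has the STP.
\item[(iv)] Some continuous reparametrization has the STP if and only if $\Psi(K)=o(K^{d+1})$.
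\end{itemize}
\end{theo}

\begin{theo}\label{mstp} $ \ $
\begin{itemize}
\item[(i)] Some continuous reparametrization has the MSTP if and only if $\Psi(K)=O(K^{d+1})$.
\item[(ii)] Let $\rho>1+\min(\tau(\alpha),d+1)$. A reparametrization of class $C^\rho$ has the MSTP if and only if its rotation vector is of constant type.
\item[(iii)] Let $v$ be a positive multiple of $\omega$ that is of constant type, and let $\rho<1+\tau(\alpha)$. Then some reparametrization of class $C^\rho$ with rotation vector $v$ does not have the MSTP.
\end{itemize}
\end{theo}

The flows that we construct with the STP or the MSTP are mixing, and all their maps $T^t$, $t\neq0$, have the property. In the negative parts of Theorem \ref{stp} and of Theorem \ref{mstp}(i), the property fails at every point. We also find that the conclusion of \cite{F2} about mixing examples needs no arithmetic assumption.

\begin{coro}\label{wm}
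A weakly mixing reparametrization of class $C^\rho$, $\rho>d+1$, has the MSTP at no point.
\end{coro}

\begin{rema}
The argument of \cite{F2} excludes the MSTP when $\phi\in C^1$ and $\liminf q^{2/d}\|q\alpha\|=0$. This is contained in Theorem \ref{mstp}(i). Indeed, let $|q\alpha-p|\leq\eps q^{-2/d}$. The pigeonhole principle gives $k\in\ZZ^d$ with $0<|k|\leq q^{1/d}$ and $q\mid k\cdot p$, whence $\|k\cdot\alpha\|\leq d\eps|k|^{-d-1}$.
\end{rema}

\subsection{}\label{obs}
We begin with the obstructions. The first lemma isolates the construction of targets by blocks used in \cite{F2}.

\begin{lemm}\label{fail}
Suppose that for every $\eps>0$ there are $0<r<\eps$ and a finite set $A\subset\NN$ with
$$\#A\geq r^{-D},\qquad\lambda\Big(\bigcup_{n\in A}T^{-n}B(x_0,r)\Big)<\eps .$$
Then the STP fails at $x_0$. If one can always take $A=\{0,\dots,[r^{-D}]\}$, the MSTP fails at $x_0$.
\end{lemm}

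\begin{proof}
Choose such pairs $(R_p,A_p)$, with unions of measure less than $2^{-p}$, and with $R_p$ decreasing so fast that $R_p^{-D}\geq2\sum_{q<p}\#A_q$. Let $r_n$ be the largest $R_p$ with $n\in A_p$, or $0$ if there is none. Each $p$ contributes at least $1/2$ to $\sum r_n^D$, so (\ref{div}) holds. The limsup set is null because $\sum2^{-p}<\infty$. In the second case $r_n$ is nonincreasing.
\end{proof}

\begin{prop}\label{nec}
If the MSTP holds at some point, then $\Psi(K)=O(K^D)$. If the STP holds at some point, then
\begin{equation}\label{key}
\Psi(K)\leq C(1+\Delta(K^D))\qquad\text{for all }K\geq1 .
\end{equation}
\end{prop}

\begin{proof}
Let $1/\eps$ be a large integer. Given $K\geq2$, take $k$ realizing $\Psi(K)$ and put $r=\eps/K$. If $T^nx\in B(x_0,r)$, then
\begin{equation}\label{strip}
\|k\cdot(x-x_0)+\sigma(n,x)\,k\cdot\omega\|\leq D\eps .
\end{equation}
Note that $|\sigma(n,x)|\leq Cn$, and that $x\mapsto k\cdot x$ sends $\lambda$ to the Haar measure of the circle.

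If the first conclusion is false, we can choose $K$ with $\Psi(K)\geq\eps^{-D-1}K^D$. For $n\leq r^{-D}$, (\ref{strip}) gives $\|k\cdot(x-x_0)\|\leq C\eps$. This confines $x$ to a set of measure $O(\eps)$, and Lemma \ref{fail} applies.

Suppose that the STP holds at $x_0$, so that $\Psi$ is finite. If (\ref{key}) is false, choose $K$ with $\Delta(K^D)\leq\eps^{D+2}\Psi(K)$. For $0\leq n\leq\eps^{-1}r^{-D}$, subadditivity gives
$$|\sigma(n,x)-n/\bar f|\leq C\eps^{-D-1}\Delta(K^D)\leq C\eps\Psi(K).$$
For a set $A$ of at least $r^{-D}$ of these integers, the numbers $n\,k\cdot\omega/\bar f$ lie modulo one in a single arc of length $\eps$. By (\ref{strip}), the union of the $T^{-n}B(x_0,r)$, $n\in A$, has measure $O(\eps)$. This contradicts Lemma \ref{fail}.
\end{proof}

Since $\Delta(N)=o(N)$, the conditions in Theorem \ref{stp}(iv) and Theorem \ref{mstp}(i) are necessary.

\subsection{}\label{hold}
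Now let $f\in C^\rho$ and let $\Psi$ be finite. By Jackson's theorem, $f-\bar f=\sum_{j\geq0}P_j$, where $P_j$ is a trigonometric polynomial with zero mean, frequencies $|k|\leq2^j$, and $\|P_j\|_\infty\leq C2^{-\rho j}$. The solution with zero mean of $\omega\cdot\nabla U_j=P_j$ satisfies Bohr's inequality
\begin{equation}\label{bohr}
\|U_j\|_\infty\leq C\Psi(2^j)\|P_j\|_\infty .
\end{equation}
To see this, take an integrable function on $\RR$ whose Fourier transform is $1/(2\pi i\xi)$ for $|\xi|\geq1$, dilate it by $\Psi(2^j)$, and convolve $P_j$ with it along the linear flow.

It follows that $\Delta(N)\leq C\sum_j2^{-\rho j}\min(N,\Psi(2^j))$. Suppose that $0<\rho<1$ and that $\Psi(K)\leq\Gamma K^\nu$ for all $K\geq1$, where $d\leq\nu\leq D$. Splitting the sum at $2^j=(N/\Gamma)^{1/\nu}$ gives
\begin{equation}\label{dev}
\Delta(N)\leq C\,\Gamma^{\rho/\nu}N^{1-\rho/\nu},
\end{equation}
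with $C$ independent of $\Gamma$ and $\nu$.

Assume that $\rho=d/D$ and that the STP holds at some point. Put $\nu_0=D$ and $\nu_{n+1}=D-d/\nu_n$. This sequence decreases to $d$. Let $\Gamma_n=\sup_{K\geq1}\Psi(K)K^{-\nu_n}\geq1$. Proposition \ref{nec} shows that $\Gamma_0<\infty$. Since $\rho/\nu_n\leq1/2$, inequalities (\ref{key}) and (\ref{dev}) give $\Gamma_{n+1}\leq C\Gamma_n^{1/2}$. Hence $(\Gamma_n)$ is bounded, and letting $n\to\infty$ yields $\Psi(K)=O(K^d)$. This is the necessity in Theorem \ref{stp}(ii).

If moreover $f\in C^{\rho'}$ with $d/D<\rho'<1$, then (\ref{dev}) with $\nu=d$ gives $\Delta(K^D)=o(K^d)$. This is incompatible with (\ref{key}) and Dirichlet's theorem, which proves Theorem \ref{stp}(i). \qed

\subsection{}\label{smooth}
We turn to Theorem \ref{mstp}(ii), which rests on Kolmogorov's linearization \cite{Kol}. Each side of the equivalence implies $\Psi(K)=O(K^D)$, so we may assume this bound. Then $\tau(\alpha)\leq D$ and $\rho>1+\tau(\alpha)$. By (\ref{bohr}) and Bernstein's inequality, $U=\sum U_j/\bar f$ converges in $C^1$, and $f=\bar f(1+\omega\cdot\nabla U)$. The map
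\begin{equation}\label{conj}
h(x)=x+U(x)\omega
\end{equation}
satisfies $h(T^tx)=h(x)+t\omega/\bar f$. It is homotopic to the identity and its Jacobian is $f/\bar f>0$. It is therefore a $C^1$ diffeomorphism sending $\mu$ to $\lambda$. A bi-Lipschitz isomorphism preserves the MSTP, so the assertion follows from Kurzweil's theorem.

If $\rho>D$ and the MSTP holds at some point, the series for $U$ still converges uniformly. The functions $e^{2\pi ik\cdot h}$, $k\neq0$, are then nonconstant eigenfunctions. This proves Corollary \ref{wm}. \qed

\subsection{}\label{sharp}
To prove Theorem \ref{mstp}(iii), we perturb $f$ so that $h$ shears small balls along a return vector of the translation by $v$. Consider the unimodular lattices
$$\Lambda_r=\{(qr^D,(qv-p)/r):q\in\ZZ,\ p\in\ZZ^D\}\subset\RR\times\RR^D .$$

\begin{lemm}\label{latt}
Some limit point $\Lambda$ of $\Lambda_r$, as $r\to0$, is such that $\Lambda+\RR(0,\omega)$ is dense.
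\end{lemm}

\begin{proof}
Since $v$ is of constant type, Mahler's criterion shows that the sequence $(\Lambda_{2^{-i}})$ is relatively compact. Its limit set carries a probability measure invariant under $a={\rm diag}(2^{-D},2,\dots,2)$. Let $E(\Lambda)$ be the smallest $\Lambda$-rational subspace containing $(0,\omega)$. This vector is an eigenvector of $a$, so $E(a\Lambda)=aE(\Lambda)$.

For $1\leq m\leq D$, the eigenvalues of $a$ on the $m$-th exterior power are $2^m$ and $2^{m-1-D}$. If $E(\Lambda)$ is proper, the covolume of $E(a^i\Lambda)$ thus tends to $0$ or to $\infty$. By Poincar\'e recurrence, $E(\Lambda)$ is the whole space for almost every $\Lambda$. Kronecker's theorem gives the density.
\end{proof}

We may assume $\rho\geq1$. Write $v=\omega/\bar f$, which fixes the number $\bar f$. Let $\mathcal F$ be the set of positive functions in the $C^\rho$ closure of the trigonometric polynomials with mean $\bar f$. It is a Baire space. Let $\mathcal U_\eps$ be the set of $f\in\mathcal F$ such that, for some $0<r<\eps$,
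\begin{equation}\label{small}
\lambda\Big(\bigcup_{0\leq n\leq r^{-D}}T^{-n}B(0,r)\Big)<\eps .
\end{equation}
The union is compact and $T^{-n}$ depends continuously on $f$, so $\mathcal U_\eps$ is open. By Lemma \ref{fail}, it suffices to show that $\mathcal U_\eps$ is dense.

Let $f=\bar f(1+\omega\cdot\nabla U)\in\mathcal F$ be a trigonometric polynomial. As $\rho<1+\tau(\alpha)$, there are integer vectors $k_j\to\infty$ with $|k_j|^{\rho-1}|k_j\cdot\omega|\to0$ and $k_j/|k_j|\to\xi$. Given $\eta>0$, Lemma \ref{latt} provides a point $(\theta,z+s\omega)\in\Lambda$ with $0<\theta<\eta$, $|z|<\eta$ and $\xi\cdot z\neq0$. Choose $\kappa$ so that $\nabla U(0)\cdot z+\kappa\,\xi\cdot z=s$, and replace $U$ by
$$U+\kappa\,\frac{\sin(2\pi k_j\cdot x)}{2\pi|k_j|}.$$
The corresponding functions $f_j$ tend to $f$ in $C^\rho$. Let $h_j$ be their conjugacies (\ref{conj}), and let $M_j$ be the derivative of $h_j$ at $0$. The $M_j$ converge to an invertible matrix that sends $z$ to $z+s\omega$. Fix a large $j$ with $|M_j^{-1}(z+s\omega)|<\eta$.

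For a suitable, arbitrarily small $r$, there are now $q$ and $p$ with
$$1\leq q\leq\eta r^{-D},\qquad qv-p=rM_jz',\qquad|z'|\leq\eta,$$
and we have $h_j(B(0,r))\subset h_j(0)+M_jB(0,2r)$. Group the integers $n$ by their residue modulo $q$. The image under $h_j$ of the union in (\ref{small}), formed for $f_j$, is then covered by $q$ translates of
$$M_j\big(B(0,2r)-[0,r^{-D}/q]\,rz'\big).$$
As $\det M_j=f_j(0)/\bar f$, their total volume is at most $C(qr^D+\eta)\leq C\eta$, where $C$ depends only on $f$. For small $\eta$ we get $f_j\in\mathcal U_\eps$. \qed

\section{Mixing flows with the STP}\label{sec3}

\subsection{}
Mixing of reparametrized linear flows is obtained by stretching ergodic integrals. See \cite{F1}, and Kochergin's H\"older and almost Lipschitz examples on $\TT^2$ \cite{K1,K2}. For shrinking targets we need more, namely bounds on the distribution of $F_s$ at arbitrarily fine scales.

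In this section $\Psi$ is finite and $\bar f=1$. For a segment $Q$, we denote by $P_Q$ its normalized length measure.

\begin{defi}
The function $f$ is {\it spreading} if there are a unit vector $e$ and positive functions $\ell(S)$ and $V=V(S)\to\infty$ such that the following holds for all large $S$, uniformly over the segments $Q$ of direction $e$ and length $\ell(S)$.
\begin{itemize}
\item[(S1)] $\ell(S)\leq C\min_{1\leq q\leq2S}\|q\alpha\|$.
\item[(S2)] If $S/2\leq|s|\leq2S$, the oscillation of $F_s$ on $Q$ is at most $CV$, and $P_Q(F_s\in I)\leq C|I|/V$ for every interval $I$.
\item[(S3)] Let $\eps>0$, and let $|t|=S$ be large in terms of $\eps$. There is a combination $\chi$ of at most $C_\eps$ indicators of intervals, with coefficients in $[0,C/V]$ and $\int\chi\leq1+\eps$, such that
$$P_Q(|F_s-t|\leq\eta)\leq2\eta\,\chi(s)\qquad(s\in\RR,\ 0<\eta\leq1).$$
\end{itemize}
\end{defi}

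By Dirichlet's theorem, (S1) implies $\ell(S)\leq CS^{-1/d}$.

\begin{rema}\label{window}
Only the set $W$ of those $s$ with $|F_s(x)-t|\leq1$ for some $x\in Q$ matters in (S3). Since $\Delta(N)=o(N)$, we have $s=(1+o(1))t$ on $W$. Suppose that the oscillation of $F_s$ on $Q$ is at most $bV$ for $s\in W$. For $s,s'\in W$ there is then $x\in Q$ with $|F_s(x)-F_{s'}(x)|\leq bV+2$. The left side is at least $|s-s'|-\Delta(|s-s'|)$. Hence ${\rm diam}\,W\leq(b+o(1))V$.
\end{rema}

\begin{prop}\label{crit}
Let $f$ be spreading and $t_0\neq0$. Then the flow is mixing. If $\Psi(K)=O(K^D)$, the map $T^{t_0}$ has the MSTP. If in addition
\begin{equation}\label{long}
\lim_{\delta\to0}\ \limsup_{S\to\infty}\frac{\Psi(\delta S^{1/D})}{V(S)}=0,
\end{equation}
then $T^{t_0}$ has the STP.
\end{prop}

\subsection{\sl Proof of Proposition \ref{crit}.}
We use three general inequalities. First, for an interval $I$, a ball $B$ of radius $r<1/2$ and $K\geq1$,
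\begin{equation}\label{selberg}
|\{s\in I:x+s\omega\in B\}|\leq(|I|+\Psi(K))\,(2r+1/K)^D .
\end{equation}
Indeed, Selberg's construction \cite{Va} majorizes $\one_B$ by a trigonometric polynomial with frequencies $|k|\leq K$ and mean at most $(2r+1/K)^D$. It also majorizes $\one_I$ by a function of integral $|I|+\Psi(K)$ whose Fourier transform vanishes for $|\xi|\geq1/\Psi(K)$. When their product is integrated along the orbit, only the frequency $k=0$ contributes.

Second, let $B'=B(x_1,r')$. If $T^tx\in B'$, then $T^{t'}x\in B(x_1,r'+C\eta)$ for $|t'-t|\leq\eta$. The substitution $t'=F_s(x)$ gives
\begin{equation}\label{sub}
\one_{B'}(T^tx)\leq\frac1{2\eta}\int_\RR\one_{\{|F_s(x)-t|\leq\eta\}}\,\big(f\one_{B(x_1,r'+C\eta)}\big)(x+s\omega)\,ds .
\end{equation}

Third, let $B$ have radius $r$ and let $X$ be a Borel set. Averaging over the segments $Q$ of direction $e$ and length $\ell$ that meet $B$ gives
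\begin{equation}\label{aver}
\lambda(B\cap X)\leq\big(\lambda(B)+Cr^d\ell\big)\sup_QP_Q(X).
\end{equation}

\begin{lemm}\label{far}
For every $\eps>0$ there are $L$ and $r_*>0$ with the following property. If $B,B'$ are balls of radii $r\leq r'\leq r_*$, and $S=|t|\geq L$ satisfies $\ell(S)\leq r/L$ and $V(S)\geq L\Psi(L/r')$, then
$$\mu(B\cap T^{-t}B')\leq(1+2\eps)\mu(B)\mu(B').$$
\end{lemm}

\begin{proof}
Integrate (\ref{sub}), with $\eta=r'/L$, over a segment $Q$ of length $\ell(S)$. Let $x_Q\in Q$ and $B''=B(x_1,(1+C/L)r')$. By (S3), and (\ref{selberg}) with $K=L/r'$,
\begin{align*}
P_Q(T^{-t}B')&\leq\max_{B''}f\int\chi(s)\one_{B''}(x_Q+s\omega)\,ds\\
&\leq\max_{B''}f\cdot(1+\eps+CC_\eps/L)(1+C/L)^D\lambda(B').
\end{align*}
Apply (\ref{aver}), take $L$ large, and use the uniform continuity of $f$.
\end{proof}

For fixed small balls the lemma applies as soon as $|t|$ is large. Approximating by finite unions of cubes, we get $\limsup\mu(X\cap T^{-t}Y)\leq\mu(X)\mu(Y)$ for all measurable $X,Y$. The same inequality for the complement of $Y$ shows that the flow is mixing.

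\begin{lemm}\label{near}
Assume $\Psi(K)=O(K^D)$. For concentric balls $B,B'$ of small radii $r\leq r'$, and for all $N\geq1$,
$$\sum_{1\leq|n|\leq N}\mu(B\cap T^{-nt_0}B')\leq C\big(Nr^D+(r/r')^{1/2}\big)\,r'^D .$$
\end{lemm}

\begin{proof}
Use (\ref{sub}) with $\eta=r'$, $t=nt_0$ and $x\in B$. The integrand vanishes unless $s$ lies in
$$\mathcal R=\{s:c\leq|s|\leq CN,\ \|s\omega\|\leq Cr'\}.$$
For $s\in\mathcal R$, the nearest integer $q$ to $s$ satisfies $1\leq|q|\leq2|s|$ and $\|q\alpha\|\leq Cr'$. So $|s|$ is large, and (S1) gives
$$\ell(|s|)\leq C\min(r',|s|^{-1/d}).$$
By (S2) with $S=|s|$, we have $\sum_nP_Q(|F_s-nt_0|\leq r')\leq Cr'$, because only $O(V)$ terms are nonzero. In view of (\ref{aver}), the sum in the lemma is at most
$$Cr^d\int_{\mathcal R}(r+\ell(|s|))\,ds .$$

Inequality (\ref{selberg}) with $K=1/r'$ gives $|\mathcal R\cap[-S,S]|\leq C(1+Sr'^D)$ for every $S$. The term $r$ thus contributes at most $Cr^D(1+Nr'^D)$. The same bound holds for the term $\ell$ over $|s|\geq S_1=r^{-d-1/2}$. Over $|s|\leq r'^{-D}$, the term $\ell$ contributes at most $Cr^dr'$. In the remaining range we use $\ell(|s|)\leq C|s|^{-1/(d+1/2)}$ and sum over dyadic intervals, which gives at most
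$$Cr^dr'^DS_1^{1-1/(d+1/2)}=Cr^{1/2}r'^D .$$
Since $r^D\leq r^dr'\leq(r/r')^{1/2}r'^D$, the lemma follows.
\end{proof}

Now let $(r_n)$ satisfy (\ref{div}). We may decrease the radii, keeping (\ref{div}), so that the nonzero ones are powers of $2$ below any prescribed bound. Put $E_n=T^{-nt_0}B(x_0,r_n)$ and
$$\Sigma_1=\sum_{n\leq m}\mu(E_n),\qquad\Sigma_2=\sum_{i,j\leq m}\mu(E_i\cap E_j).$$
The Kochen--Stone lemma \cite{KS} states that $\mu(\limsup E_n)\geq\limsup_m\Sigma_1^2/\Sigma_2$. By symmetry it suffices to bound the terms of $\Sigma_2$ with $r_i\leq r_j$. Below, $r$ runs over powers of $2$.

Suppose that the radii are nonincreasing, and let $N_r=\#\{n\leq m:r_n\geq r\}$. If $r_i=r\leq r_j$, then $|i-j|\leq N_r$. Also $\sum_rN_rr^D\leq C\Sigma_1$. Applying Lemma \ref{near} for each $j$ and each $r\leq r_j$, we get $\Sigma_2\leq C\Sigma_1^2+C\Sigma_1$. Remark \ref{01} now gives the MSTP.

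For arbitrary radii, assume (\ref{long}) and fix $\eps>0$. Call a pair with $r_i=r\leq r'=r_j$ {\it far} if
$$|i-j|>N=L_1\max(r'^{-D},r^{-d}).$$
If $L_1$ is large and the bound on the radii is small, (\ref{long}) and $\ell(S)\leq CS^{-1/d}$ show that Lemma \ref{far} applies to every far pair. For fixed $j$ and $r$, the other pairs contribute at most $CL_1(r/r')^{1/2}\mu(E_j)$, by Lemma \ref{near}. Summing over $r\leq r'$ and over $j$, we find
$$\Sigma_2\leq(1+2\eps)\Sigma_1^2+CL_1\Sigma_1 .$$
The original limsup set therefore has measure at least $1/(1+2\eps)$ for every $\eps$. \qed

\subsection{}\label{waves}
Our first examples are lacunary sums of triangular waves, in the spirit of Kochergin's constructions. Let $\psi(y)=4\|y\|-1$ and $\eps_j=2^{-j}$. Given $a_j>0$ with $\sum a_j<1$, vectors $k_j\in\ZZ^D$ and a unit vector $e$, put
$$f(x)=1+\sum_{j\geq j_0}a_j\psi(k_j\cdot x),\qquad K_j=|k_j\cdot e|,$$
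where $j_0\geq2$. We require $K_j>0$ and
\begin{equation}\label{T1}
a_{j+1}\leq\eps_j^2a_j,\qquad4\sum_{i<j}a_iK_i\leq\eps_j^2a_jK_j .
\end{equation}
In particular $K_{j+1}\geq2K_j$.

\begin{lemm}\label{tri}
Suppose that for each large $S$ there is an index $J=J(S)$ with
\begin{equation}\label{T2}
2S|k_j\cdot\omega|\leq\eps_ja_{j+1}/a_j\qquad(j\geq J),
\end{equation}
such that $\ell(S)=1/(\eps_JK_J)$ satisfies {\rm(S1)} and $V(S)=a_JS\to\infty$. Then $f$ is spreading.
\end{lemm}

\begin{proof}
Condition (S1) forces $J\to\infty$. Fix $S/2\leq|s|\leq2S$ and parametrize the line through $Q$ by $x=x_Q+ye$. Set
$$\varphi_j(y)=\frac{a_j}s\int_0^s\psi(k_j\cdot(x+u\omega))\,du,\qquad\Phi_j=\sum_{i\leq j}\varphi_i .$$
Then $F_s/s=1+\lim\Phi_j$ and $|\varphi_j|\leq a_j$. The Lipschitz constant of $\Phi_{j-1}$ is at most $\eps_j^2a_jK_j$. Hence the oscillation of $F_s$ on $Q$ is at most $(2+C\eps_J)a_J|s|$. We claim that, for every interval $I$,
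\begin{equation}\label{dens}
P_Q(F_s\in I)\leq(1+C\eps_J)\frac{|I|}{2a_J|s|}.
\end{equation}
This gives (S2). By Remark \ref{window} it also gives (S3), with $\chi$ equal to $(1+o(1))/(2V)$ on the convex hull of $W$.

To prove the claim, extend $Q$ by $\sum_{i>j}1/K_i$ at both ends and call the result $Q_j$. Fix a real number $\gamma$ and put
$$m_j(\eta)=\eta^{-1}\big|\{y\in Q_j:|\Phi_j(y)-\gamma|\leq\eta\}\big| .$$
Let $j\geq J$ and $a_{j+1}\leq\eta\leq2\eps_ja_j$. Cut the line at the minima of $\psi(k_j\cdot x)$, into intervals of length $1/K_j$. If such an interval $\Pi$ contains a point counted in $m_j(\eta)$, then $\Pi\subset Q_{j-1}$, and on all of $\Pi$
$$|\Phi_{j-1}-\gamma|\leq\eta_{j-1}:=(1+3\eps_j)a_j .$$
By (\ref{T2}), $\Phi_j$ differs by at most $2\eps_j\eta$ from $\Phi_{j-1}+a_j\psi(k_j\cdot x)$. On each half of $\Pi$ the latter function is monotone, with slope at least $(4-\eps_j^2)a_jK_j$ in absolute value. The counted points thus fill a proportion at most $(1+C\eps_j)\eta/a_j$ of $\Pi$. We conclude that
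$$m_j(\eta)\leq(1+C\eps_j)\,m_{j-1}(\eta_{j-1}).$$

Since $a_j\leq\eta_{j-1}\leq2\eps_{j-1}a_{j-1}$, this can be iterated down to $m_{J-1}(\eta_{J-1})\leq|Q_{J-1}|/a_J$. As $|Q_{J-1}|\leq(1+4\eps_J)|Q|$, we get $m_j(\eta)\leq(1+C\eps_J)|Q|/a_J$. Take $\eta=(\eps_j+2\eps_j^2)a_j$ and note that $|F_s/s-1-\Phi_j|\leq2\eps_j^2a_j$. This proves (\ref{dens}) for intervals of length $2\eps_ja_j|s|$. These lengths tend to zero as $j\to\infty$, so (\ref{dens}) holds for all intervals.
\end{proof}

\noindent{\sl Sufficiency in Theorem \ref{stp}(iv) and Theorem \ref{mstp}(i).}
Assume $\Psi(K)=O(K^D)$ and let $a_j=2^{-j^2}$. Choose an increasing sequence $S_j\geq j/a_j$. If $\Psi(K)=o(K^D)$, require also that $\Psi(S^{1/D})\leq a_jS/j$ for all $S\geq S_j$. Put $J(S)=j$ on $[S_j,S_{j+1})$.

Take $e=(1,0,\dots,0)$ and $k_j=(q_j,0,\dots,0,-p_j)$, where the $p_j/q_j$ are convergents of $\alpha_1$. We choose them successively, so far out that (\ref{T1}) holds and
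$$2S_{j+1}|k_j\cdot\omega|\leq\eps_j\frac{a_{j+1}}{a_j},\qquad\frac1{\eps_jq_j}\leq\min_{1\leq q\leq2S_{j+1}}\|q\alpha\| .$$
Lemma \ref{tri} applies, and (\ref{long}) holds when $\Psi(K)=o(K^D)$. Proposition \ref{crit} gives both assertions. \qed

\medskip
\noindent{\sl Proof of Theorem \ref{stp}(iii).}
Choose $0<\kappa<1$ with $\rho(1+\kappa)/(d-\kappa)<1/D$, and let $N_j=\exp((1+\kappa)^j)$. Dirichlet's theorem gives $k_j$ with $0<|k_j|\leq N_j$ and $|k_j\cdot\omega|\leq CN_j^{-d}$. Since $\tau(\alpha)=d$, we have $|k_j|=N_j^{1+o(1)}$. By the Borel--Cantelli lemma, almost every direction $e$ has $K_j\geq|k_j|/j^2$ for large $j$. Fix such a direction.

Take $a_j=2^{-j}N_j^{-\rho}$ and $j_0$ large. Then (\ref{T1}) holds. The $j$-th wave has $C^\rho$ norm $O(2^{-j})$, so $f\in C^\rho$. Let $J(S)$ be the least $j$ with $N_j^{d-\kappa}\geq S$. The left side of (\ref{T2}) is $O(N_j^{-\kappa})$ and the right side is $N_j^{-\kappa\rho+o(1)}$, so (\ref{T2}) holds. Finally,
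$$\ell(S)\leq S^{-1/(d-\kappa)+o(1)},\qquad V(S)\geq S^{1-\rho(1+\kappa)/(d-\kappa)-o(1)} .$$
As $\|q\alpha\|\geq q^{-1/d-o(1)}$ and $\Psi(S^{1/D})=S^{d/D+o(1)}$, both (S1) and (\ref{long}) hold. We conclude by Lemma \ref{tri} and Proposition \ref{crit}. \qed

\subsection{}
It remains to reach the exponent $\rho=d/D$ when $\alpha$ is of constant type. The frequencies now have to grow geometrically, and the losses in the induction of \S\ref{waves} would no longer be summable. We use random functions instead.

Fix $\rho<\beta<H<1$ and put $\theta=(1/H-1)/4\in(0,1)$. A fractional Brownian motion $w$ of index $H$ is a centered Gaussian process with $w(0)=0$ and ${\rm Var}(w(y)-w(y'))=|y-y'|^{2H}$. Its increments are stationary, and its paths are almost surely $C^\beta$ on compact intervals. It is locally nondeterministic \cite{Be}: for $0=y_0<\dots<y_m\leq1$ and real $\zeta_l$,
\begin{equation}\label{lnd}
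{\rm Var}\sum_{l=1}^m\zeta_l\big(w(y_l)-w(y_{l-1})\big)\geq c_m\sum_{l=1}^m\zeta_l^2(y_l-y_{l-1})^{2H}.
\end{equation}

Let $\vartheta:\RR\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put
$$\Theta_n(\gamma)=\frac1{2\pi}\int\vartheta(2^{-n}\xi)e^{i\xi\gamma}d\xi,\qquad\kappa_n=\Theta_n-\Theta_{n-1}.$$
The next lemma is proved by Berman's method for local times. The insensitivity of such estimates to a deterministic drift is also used in \cite{GG}.

\begin{lemm}\label{gauss}
For every measurable function $R:[0,1]\to\RR$ and all integers $n,p\geq1$, the variable $Z=\int_0^1\kappa_n(R(y)-w(y))\,dy$ satisfies
$$\PP(|Z|>2^{-\theta n})\leq C_p2^{-2p\theta n},$$
with $C_p$ independent of $R$ and $n$.
\end{lemm}

\begin{proof}
The Fourier transform of $\kappa_n$ is bounded by $1$ and vanishes for $|\xi|\leq2^{n-1}$. Hence
$$\mathbb EZ^{2p}\leq C_p\int_{\min|\xi_l|\geq2^{n-1}}\int_{0<y_1<\dots<y_{2p}<1}e^{-\frac12{\rm Var}\sum\xi_lw(y_l)}\,dy\,d\xi .$$
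Pass to the variables $\zeta_l=\xi_l+\dots+\xi_{2p}$. By (\ref{lnd}), the inner integral is at most $C_p\prod_l(1+|\zeta_l|)^{-1/H}$. In each of the $p$ pairs $(\zeta_{2l-1},\zeta_{2l})$, one member has modulus at least $2^{n-2}$. Therefore $\mathbb EZ^{2p}\leq C_p2^{-np(1/H-1)}=C_p2^{-4p\theta n}$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{\sl Sufficiency in Theorem \ref{stp}(ii).}
We place independent fractional Brownian motions across tubes that follow the flow, with boundedly many tubes at each scale.

\medskip
\noindent{\it The tubes.} Write $x\in\RR^D$ as $(z,0)+u\omega$, with $z\in\RR^d$. For $j\geq0$ put
$$\ell_j=c_02^{-j},\qquad h_j=c_02^{dj},\qquad|x|_j=\max(|z|/\ell_j,|u|/h_j).$$
Since $\alpha$ is of constant type, we can choose $c_0$ so that $|x|_j>8$ for all $j$ and all $x\in\ZZ^D\setminus\{0\}$. Let $d_j$ be the induced distance on $\TT^D$. The volume of the unit ball of $|\cdot|_j$ does not depend on $j$. So, for $\delta\leq1$, a maximal $\delta$-separated set for $d_j$ has at most $C\delta^{-D}$ points. Let $X_j$ be such a set for $\delta=1$.

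For $j\geq0$ and $o\in X_j$, take independent fractional Brownian motions $w_{j,o}$ on $[0,8]$. We call $j$ their {\it level}. Define a continuous function $g_{j,o}$ on $\TT^D$ by
$$g_{j,o}(o+x)=\vartheta(|x|_j/2)\,w_{j,o}(4+z_1/\ell_j)\qquad\text{if }|x|_j\leq4,$$
and by $0$ elsewhere. Put $g_j=\sum_og_{j,o}$. Choose $M$ so that, for every $j$, the event
$$\mathcal A_{j,0}=\Big\{\max_{o\in X_j}\|w_{j,o}\|_{C^\beta}>M\Big\}$$
has probability at most $1/4$.

Suppose for the moment that none of these events occurs. Then $|g_j|\leq C$ and $|g_j(x)-g_j(x')|\leq Cd_j(x,x')^\beta$. Since $d_j(x,x')\leq C2^j\|x-x'\|$ and $\rho<\beta$, the sum $g=\sum2^{-\rho j}g_j$ is of class $C^\rho$. We shall take $f=1+c_1(g-\int g\,d\lambda)$, with $c_1>0$ so small that $f>0$.

Let $e=(1,0,\dots,0)$. For $|s|\leq h_j$ and $0\leq y\leq1$ we have
\begin{equation}\label{FG}
F_s(x+y\ell_je)-F_s(x)=c_12^{-\rho j}s\,G(y),
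\end{equation}
where $G=G_{j,x,s}$ is given by
$$G(y)=\sum_{i\geq0}2^{-\rho(i-j)}\int_0^1\big(g_i(x+y\ell_je+us\omega)-g_i(x+us\omega)\big)\,du .$$
The $i$-th term is $O(2^{-\rho(i-j)})$ for $i\geq j$, and $O(2^{-(\beta-\rho)(j-i)})$ for $i<j$. So $G$ is uniformly bounded.

Move $x$ by at most $\delta\leq1$ in the distance $d_j$, and $s$ by at most $\delta h_j$. Because $d_i\leq2^{d|i-j|}d_j$, the $i$-th term changes by $O(2^{D|i-j|}\delta^\beta)$. Combining the two bounds, we see that every partial sum changes by $O(\delta^c)$, for some $c=c(d,\beta)>0$. We can therefore fix an integer $b\geq4$ such that a move of size $\delta=2^{-bn}$, together with the removal of the terms $i>j+bn$, changes $G$ by $O(16^{-n})$.

\medskip
\noindent{\it Choice of the paths.} Put $Z_{j,n}(x,s,\gamma)=\int_0^1\kappa_n(\gamma-G(y))\,dy$. Let $Z'_{j,n}$ be the same expression with only the terms $i\leq j+bn$ of $G$; it is defined for all continuous paths. Fix a deterministic $2^{-bn}$-net in the parameters $(x,s/h_j,\gamma)$, where $|s|\leq h_j$, $|\gamma|\leq2^n$, and $x$ is measured with $d_j$. It can be taken with at most $C2^{(D+3)bn}$ points. For $n\geq n_0$, let $\mathcal A_{j,n}$ be the event that $|Z'_{j,n}|>2^{-\theta n}$ at some point of the net. It depends only on the levels up to $j+bn$.

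Consider one point of the net, and choose $o\in X_j$ with $d_j(x,o)\leq1$. The cutoff in $g_{j,o}$ equals $1$ at all the points that occur in $G$, and $z_1$ is constant along the flow. The contribution of $w_{j,o}$ to $G(y)$ is thus exactly $w_{j,o}(y_*+y)-w_{j,o}(y_*)$, for a deterministic $y_*\in[3,5]$. This is a fractional Brownian motion, independent of the other contributions. We condition on these and apply Lemma \ref{gauss}. Taking first $p$ and then $n_0$ large, and summing over the net, we obtain
$$\PP(\mathcal A_{j,n}\mid\text{levels}<j)\leq4^{-bn}\qquad(j\geq0,\ n\geq n_0).$$

All these events can be avoided at once, by the one-sided local lemma argument of Peres and Schlag \cite{PS}. Let $\Omega_m$ be the event that no $\mathcal A_{j,n}$ with $j+bn\leq m$ occurs, where $n=0$ or $n\geq n_0$. Thus $\PP(\Omega_{-1})=1$. We claim that $\PP(\Omega_m)\geq\frac12\PP(\Omega_{m-1})$. If this holds for the previous indices, then
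\begin{align*}
\PP(\Omega_{m-1}\setminus\Omega_m)&\leq\sum_{j+bn=m}\PP(\Omega_{j-1}\cap\mathcal A_{j,n})\\
&\leq\Big(\frac14+\sum_{n\geq n_0}2^{bn}4^{-bn}\Big)\PP(\Omega_{m-1})\leq\frac12\PP(\Omega_{m-1}),
\end{align*}
which proves the claim. The set $\{\|w\|_{C^\beta}\leq M\}$ is compact for uniform convergence. In the product of copies of this set, the conditions defining the $\Omega_m$ determine a decreasing sequence of nonempty closed sets. We fix a family of paths in their intersection. This defines $f\in C^\rho$.

\medskip
\noindent{\it The function $f$ is spreading.} The Lipschitz constant of $\kappa_n$ is $O(4^n)$. The choice of $b$ then gives
$$|Z_{j,n}(x,s,\gamma)|\leq C2^{-\theta n}\qquad(n\geq n_0)$$
for all $j$, $x$, $|s|\leq h_j$ and $|\gamma|\leq2^n$. The same bound holds for $|\gamma|>2^n$, since $G$ is bounded and $\kappa_n$ decays rapidly.

Now $Z_{j,n}(x,s,\cdot)$ is the convolution of $\Theta_n-\Theta_{n-1}$ with the law of $G$ on $[0,1]$. The convolutions of this law with $\Theta_n$ therefore converge uniformly, at a rate independent of $j,x,s$. Each of them is $O(2^n)$ and has Lipschitz constant $O(4^n)$. Hence the laws of the functions $G_{j,x,s}$ have densities, which form a bounded equicontinuous family.

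For large $S$, let $j$ be the least index with $h_j\geq2S$, and put
$$\ell(S)=\ell_j\asymp S^{-1/d},\qquad V(S)=c_12^{-\rho j}S\asymp S^{d/D}.$$
Condition (S1) holds because $\alpha$ is of constant type, and (S2) follows from (\ref{FG}).

For (S3), let $p_s$ be the density of $F_s$ under $P_Q$. For $S/2\leq|s|\leq2S$, the functions $\gamma\mapsto Vp_s(V\gamma)$ are uniformly bounded and equicontinuous. By Remark \ref{window}, the set $W$ lies in this range of $s$ and has diameter $O(V)$. Fix $s_0\in W$. For $s\in W$ we have $F_s=F_{s_0}+s-s_0+o(V)$, uniformly on $Q$. Testing both laws against a narrow Lipschitz bump and using equicontinuity, we deduce that
$$p_s(t')=p_{s_0}(t-s+s_0)+o(1/V)\qquad(s\in W,\ |t'-t|\leq1).$$
The function $s\mapsto p_{s_0}(t-s+s_0)$ has integral one. Divide the convex hull of $W$ into $C_\eps$ equal intervals. On each of them let $\chi$ be the maximum of this function, increased by the above error. By equicontinuity, $\int\chi\leq1+\eps$ when $C_\eps$ and $S$ are large. This is (S3).

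Finally $\Psi(\delta S^{1/D})/V(S)\leq C\delta^d$, which gives (\ref{long}). By Proposition \ref{crit}, the flow is mixing and every $T^t$, $t\neq0$, has the STP. \qed

\begin{rema}
Theorem \ref{mstp} does not decide the borderline smoothness $\rho=1+\tau(\alpha)$. Above it, part (ii) reduces the existence of a reparametrization with the MSTP to the existence of a vector of constant type on the line $\RR\omega$. For $d=1$, the results of \cite{BPV} provide such a vector whenever $\Psi(K)=O(K^2)$. This gives another proof of the sufficiency in Theorem \ref{mstp}(i) in that dimension, with a linear flow in place of a mixing one. For vectors of constant type on affine subspaces in higher dimensions, see \cite{DS}.
\end{rema}

\frenchspacing
\end{document}
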